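\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{TheoremA}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C_\infty}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\ltr}{\lambda_c^{\rm tr}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\exc}{exc}

\title[Left-right crossings in generalized Boolean models]{Left-right crossings in generalized Boolean models: flow constant and exact exponential rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

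\begin{document}

\begin{abstract}
Join two points $x,y$ of a marked Poisson process on $\R^d$, $d\ge2$, when $|x-y|\le h(E_x,E_y)$, and let $\cR_L$ be the maximal number of vertex-disjoint left-right crossings of $[-L,L]^d$. For bounded monotone $h$ in the supercritical phase, Faggionato and Mimun proved that $\cR_L\ge cL^{d-1}$ outside an event of probability at most $e^{-c'L^{d-1}}$, with unspecified $c,c'>0$. We determine the optimal form of this estimate at every intensity, assuming only that $h$ is dominated by radii with a finite first moment. The ratio $\cR_L/(2L)^{d-1}$ converges to a constant $\mu$ and satisfies a large deviation principle at surface order, with a convex rate function vanishing only at $\mu$. The constant $\mu$ is continuous in the intensity, and is positive exactly when a finite-range truncation of the graph is supercritical. For monotone $h$ the moment condition is sharp. For arbitrary $h$ the limit need not exist.
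\end{abstract}

\maketitle

\section{Introduction}
Take a homogeneous Poisson point process of intensity $\lambda$ on $\R^d$, $d\ge2$, give its points i.i.d.\ marks $E_x$ with law $\nu$, and join $x$ to $y$ when $|x-y|\le h(E_x,E_y)$, where $h$ is symmetric. This is the Poisson $h$--generalized Boolean model of Faggionato and Mimun \cite{FM}. The choice $h(a,b)=a+b$ gives the Poisson Boolean model \cite{MR}. The choice
\begin{equation}\label{MA}
h_\zeta(a,b):=\zeta-\bigl(|a|+|b|+|a-b|\bigr)
\end{equation}
gives the filaments of the Miller-Abrahams (MA) resistor network whose conductivity exceeds a threshold. There, counting disjoint crossings is a step in the derivation of Mott's law.

Let $\cR_L$ be the maximal number of vertex-disjoint left-right crossings of $[-L,L]^d$. The main theorem of \cite{FM} states that, for some $c,c'>0$ and all large $L$,
\begin{equation}\label{old}
\PP\bigl(\cR_L\ge cL^{d-1}\bigr)\ge1-e^{-c'L^{d-1}} .
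\end{equation}
It assumes that $h$ is bounded, monotone and regular in a suitable sense, and that the graph still percolates when $h$ and $\lambda$ are slightly lowered. Constant radii had been treated by Tanemura \cite{T}. Faggionato and Hartarsky \cite{FH} later proved \eqref{old} for supercritical random connection models of bounded range with a unique infinite cluster. Using \cite{DT}, they also covered Boolean models whose radii have a finite $d$-th moment. These works do not identify $c$ or $c'$. On $\Z^d$ with i.i.d.\ capacities more is known. The maximal flow obeys a law of large numbers \cite{K,Z2}, its limit vanishes at the critical point \cite{Z1}, and a large deviation principle holds at surface order \cite{RT}.

We prove the corresponding statements for $\cR_L$ (Theorem \ref{teo1}). They give the intensities for which \eqref{old} holds, the range of admissible $c$, and the exact exponent $c'$ for each $c$. The function $h$ need not be monotone, continuous or bounded. The vertices may have infinite degree, and there may be several infinite clusters.

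The lattice proofs of the large deviation bounds use Zhang's estimate \cite{Z2} on the size of a minimal cutset. We have no such estimate for unbounded edges, and we argue differently. By averaging cutsets over translations, we first bound from below the cost of separating the infinite cluster into two parts. This step uses weak limits, as in stochastic homogenization (cf.\ \cite{ZP}). We then deduce from $\mu>0$ a finite-size criterion at the \emph{same} intensity, so that the sprinkling of \cite{GM,FM,FH} is not needed. The seeds and the comparison with oriented percolation in this step go back to \cite{BGN,BG}. The existence of the rate function comes from gluing reflected cutsets, an idea taken from \cite{K,RT}. Here we control the boundary values of a cutset by uniqueness of the infinite cluster alone.

The theorem of \cite{FH} is used once, to show that $\mu>0$ in the supercritical phase. We do not use the recent proof that critical Bernoulli percolation has no infinite cluster (see \cite{Go}), and we make no claim about infinite clusters at criticality.

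\section{Model and main results}\label{sec_model}
Fix $d\ge2$, a Borel set $\Delta\subset\R$, a probability measure $\nu$ on $\Delta$ and a symmetric Borel function $h:\Delta\times\Delta\to\R$. Let $\xi$ be a Poisson process on $\R^d$ of intensity $\lambda>0$, with i.i.d.\ marks $(E_x)_{x\in\xi}$ of law $\nu$. We write $x=(x_1,x_\perp)\in\R\times\R^{d-1}$.

\begin{Definition}[Graph $\cG$]
The graph $\cG=\cG(h,\lambda)$ has vertex set $\xi$. Its edges are the pairs $\{x,y\}$ with $0<|x-y|\le h(E_x,E_y)$. Its components are called clusters, and it percolates if a.s.\ some cluster is infinite. We write $\cG[D]$ for the subgraph induced by $\xi\cap D$.
\end{Definition}

\begin{Definition}[LR crossing and $\cR_L$]
Let $S=[s,t]$ and let $B\subset\R^{d-1}$ be a box. An LR crossing of $S\times B$ is a self-avoiding path that starts in $(-\infty,s)\times B$, ends in $(t,\infty)\times B$ and has all its other vertices in $S\times B$. We denote by $\cR(S\times B)$ the maximal number of vertex-disjoint LR crossings, and set $\cR_L:=\cR([-L,L]^d)$ and $s_L:=(2L)^{d-1}$.
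\end{Definition}

\begin{Definition}[Critical intensities and flow constant]
We set $\lambda_c(h):=\inf\{\lambda:\cG(h,\lambda)\text{ percolates}\}$, $\ltr:=\inf_n\lambda_c(h\wedge n)$ and
\begin{equation}\label{mu}
\mu=\mu(h,\lambda):=\inf_{H>0}\ \sup_{\ell>0}\ \ell^{1-d}\,\E\,\cR\bigl([0,H]\times[0,\ell]^{d-1}\bigr).
\end{equation}
\end{Definition}
Replacing $h$ by $h\wedge n$ deletes the edges longer than $n$. Thus $\ltr=\lambda_c(h)$ when $h$ is bounded above.

\medskip
\noindent{\bf Assumption (H)}. \emph{There is a Borel function $f:\Delta\to[0,\infty)$ with $\int f\,d\nu<\infty$ such that $h(a,b)\le\max\{f(a),f(b)\}$ for all $a,b\in\Delta$.}
\medskip

The assumption holds whenever $h$ is bounded above. For the Boolean model it asks for a finite first moment of the radii, in every dimension. The hypotheses of \cite{FM} imply (H) and $\lambda>\ltr$.

\begin{TheoremA}\label{teo1}
Assume (H) and let $\lambda>0$. Then $\mu<\infty$ and the following hold.
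\begin{itemize}
\item[(i)] For every $c>0$ the limit
\[ I(c):=-\lim_{L\to\infty}s_L^{-1}\log\PP(\cR_L\le c\,s_L) \]
exists. The function $I$ is finite and convex on $(0,\infty)$, and $I(c)>0$ if and only if $c<\mu$.
\item[(ii)] For every $c>\mu$ we have $s_L^{-1}\log\PP(\cR_L\ge c\,s_L)\to-\infty$.
\item[(iii)] We have $\mu>0$ if and only if $\lambda>\ltr$. Moreover $\mu$ is continuous in $\lambda$, and $\mu(h\wedge n,\lambda)\uparrow\mu(h,\lambda)$.
\end{itemize}
In particular $\cR_L/s_L\to\mu$ in probability, and a.s.\ along integer $L$.
\end{TheoremA}

Items (i) and (ii) form a large deviation principle, whose rate is $I$ on $(0,\mu]$, $I(0+)$ at $0$ and $+\infty$ above $\mu$. Under (H), the bound \eqref{old} therefore holds for some $c'>0$ if and only if $c<2^{d-1}\mu$. The supremum of the admissible $c'$ is then $2^{d-1}I(2^{1-d}c)$. For $\lambda\le\ltr$, including equality, \eqref{old} fails for every $c>0$. Without (H), \eqref{old} still holds for $\lambda>\ltr$, as one sees by applying the theorem to $h\wedge n$.

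For monotone $h$ the failure of (H) can be described completely.

\begin{TheoremA}\label{teo2}
Let $h$ be non-decreasing in both entries, or non-increasing in both, and set $g(a):=\max\{h(a,a),0\}$. If $\int g\,d\nu<\infty$, then (H) holds. If $\int g\,d\nu=\infty$, then for all $\lambda>0$ and $c<\infty$ we have $s_L^{-1}\log\PP(\cR_L\le c\,s_L)\to-\infty$.
\end{TheoremA}

One would like a law of large numbers, possibly with an infinite limit, under no hypothesis at all. This is false.

\begin{Proposition}\label{counter}
There are $h$ and $\nu$ such that, for $\lambda=1$, $\PP(\cR_L=0)\to1$ along one sequence $L\to\infty$, while $\cR_L/s_L\to\infty$ in probability along another.
\end{Proposition}
Adding an independent supercritical model with constant $h$, on a separate mark, gives a supercritical example with no limit.

We turn to the applications considered in \cite{FM}.

\begin{Corollary}\label{cor1}
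Let $\Delta=[0,\infty)$, and let $h(a,b)$ be $(a+b)^\gamma$, $\min(a,b)^\gamma$ or $\max(a,b)^\gamma$, with $\gamma>0$. Theorem \ref{teo1} applies if $\int a^\gamma\nu(da)<\infty$. Otherwise $\cR_L/s_L\to\infty$ in probability for every $\lambda>0$. If $h(a,b)=a+b$ and $\int a^d\nu(da)<\infty$, then $\mu>0$ if and only if $\lambda>\lambda_c(h)$.
\end{Corollary}

\begin{Corollary}\label{cor2}
Let $\nu$ be any probability measure on $\R$, let $\lambda>0$, and set $\zeta_c:=\inf\{\zeta:\cG(h_\zeta,\lambda)\text{ percolates}\}$. Theorem \ref{teo1} applies to the MA network \eqref{MA} for every $\zeta>0$, and $\mu>0$ if and only if $\zeta>\zeta_c$.
\end{Corollary}

\subsection{Outline of the paper}
Section \ref{sec_col} expresses $\cR_L$ through colorings and proves the upper bound. Section \ref{sec_teo1} derives Theorem \ref{teo1} from two propositions, one on lower deviations and one on the rate function. The first is proved by renormalization in Sections \ref{sec_tools} and \ref{sec_ren}. Section \ref{sec_appl} proves the other statements above. The longer arguments come last: Sections \ref{sec_cost} and \ref{sec_pp} establish the tools of Section \ref{sec_tools}, and Section \ref{sec_rate} treats the rate function. Appendix \ref{app} contains two lemmas on irreducible marks.

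\section{Colorings and irreducible marks}\label{sec_col}
Except in Section \ref{sec_appl}, we assume (H). We call $r_x:=f(E_x)$ the \emph{reach} of $x$. Each edge has an endpoint whose reach is at least the length of the edge. We call it the \emph{owner}. Let $r$ have the law of $r_x$, and set $\bar r:=\E r$ and $\tau(R):=\E[r;r>R]$.

We use the Mecke formula, ergodicity and the FKG inequality for Poisson processes \cite{LP}. The Palm law, with an extra vertex at $0$, is denoted by $\PP_0$. All choices are made by fixed measurable rules. Unless stated otherwise, constants $C$ depend only on the model.

\begin{Definition}[Coloring and cut]
A coloring of $D\subset\R^d$ is a map $u:\xi\cap D\to\{0,1,*\}$ such that no edge of $\cG[D]$ joins a $0$ to a $1$. We write $|u|$ for its number of stars. A cut of $[s,t]\times B$ is a coloring of $\R\times B$ with no $0$ in $\{x_1<s\}$ and no $1$ in $\{x_1>t\}$.
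\end{Definition}

By Menger's theorem, $\cR(S\times B)$ is the minimum of $|u|$ over all cuts. It increases with $B$, is superadditive in $B$, and decreases with $S$. Starring the vertices with $|x_1-s|\le r_x$ gives a cut, so
\begin{equation}\label{poisson}
\cR(S\times B)\text{ is at most a Poisson variable of mean }2\lambda\bar r|B|.
\end{equation}
In particular $\mu\le2\lambda\bar r$.

Let $Y(S\times B)$ be the set of vertices $x\in\R\times B$ with $\dist(x_1,S)\le r_x$ and $\dist(x_\perp,\partial B)\le r_x$. Partition $B$ into boxes $B_i$ and juxtapose cuts of the $S\times B_i$. An edge joining a $0$ to a $1$ meets the slab $\{x_1\in S\}$ and changes strip, so its owner lies in some $Y(S\times B_i)$. Hence
\begin{equation}\label{glue}
\cR(S\times B)\le\sum_i\bigl(\cR(S\times B_i)+|Y(S\times B_i)|\bigr).
\end{equation}
For fixed $S$ and $B$, dominated convergence gives, as $\ell\to\infty$,
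\begin{equation}\label{wall}
\E|Y(S\times\ell B)|\le\lambda|\ell B|\;\E\bigl[(|S|+2r)\min\{1,C_B\,r/\ell\}\bigr]=o(\ell^{d-1}).
\end{equation}

\begin{Lemma}\label{slab}
Given $\e>0$, there are $H,\gamma>0$ such that $X_\ell:=\cR([0,H]\times[0,\ell]^{d-1})$ satisfies $\PP(X_\ell\ge(\mu+\e)\ell^{d-1})\le e^{-\gamma\ell^{d-1}}$ for large $\ell$. Moreover $\E(X_\ell-(\mu+\e)\ell^{d-1})_+=o(\ell^{d-1})$.
\end{Lemma}
\begin{proof}
By \eqref{mu} and \eqref{wall}, we can choose $H$ and a cube $\beta$ such that $\cR([0,H]\times\beta)+|Y([0,H]\times\beta)|$ has mean at most $(\mu+\e/2)|\beta|$. This variable has exponential moments. Cover $[0,\ell]^{d-1}$ by translates of $\beta$, and apply \eqref{glue} and Chernoff's bound. The last claim follows from \eqref{poisson} and Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}(ii)]
Write $c=\mu+2\e$ and take $H,\gamma$ from Lemma \ref{slab}. Fix $k$ and $\rho$. For large $L$ choose intervals $S_1,\dots,S_k\subset[-L,L]$ of length $H$, at mutual distance greater than $2\rho$. Let $Z$ count the vertices of $\R\times[-L,L]^{d-1}$ with $r_x>\rho$ and $\dist(x_1,\bigcup S_i)\le r_x$. A crossing that avoids them contains, for each $i$, a crossing of $S_i\times[-L,L]^{d-1}$ in $\cG(h\wedge\rho,\lambda)$. These $k$ truncated crossing numbers are independent, so
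\[ \PP(\cR_L\ge c\,s_L)\le e^{-k\gamma s_L}+\PP(Z\ge\e s_L)\le e^{-k\gamma s_L}+\bigl(e\,\E Z/(\e s_L)\bigr)^{\e s_L}. \]
Here $Z$ is Poisson with $\E Z\le k\lambda s_L\,\E[H+2r;\,r>\rho]$. Take $k$ large and then $\rho$ large.
\end{proof}

The next lemma bounds $\mu$ by means of real-valued colorings.

\begin{Lemma}\label{intervals}
Let $v\in\R^d$. Suppose that each vertex $x$ carries a compact interval $J_x$ such that:
\begin{itemize}
\item $J_x-v\cdot x$ is a fixed function of the configuration seen from $x$;
\item the intervals of adjacent vertices intersect;
\item $\dist(v\cdot x,J_x)$ is bounded by a constant $H$.
\end{itemize}
Then $\mu|v|\le\lambda\,\E_0|J_0|$. Consequently $\mu=0$ if $\cG$ does not percolate.
\end{Lemma}
\begin{proof}
By rotation invariance take $v=-|v|e_1\neq0$. Color $x$ by $1$ if $J_x\subset(0,\infty)$, by $0$ if $J_x\subset(-\infty,0)$, and by $*$ otherwise. For each $B$ this is a cut of $[-H/|v|,H/|v|]\times B$. By the Mecke formula it has $\lambda|B|\,\E_0|J_0|/|v|$ stars on average. This proves the inequality.

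For $x$ in a finite cluster with barycenter $z$, set
\begin{equation}\label{finite}
J_x:=\begin{cases}\{v\cdot z\}&\text{if the cluster has diameter at most }n,\\ v\cdot x+|v|r_x[-1,1]&\text{otherwise.}\end{cases}
\end{equation}
These intervals have the three properties. Their contribution to $\E_0|J_0|$ vanishes as $n\to\infty$, because $\bar r<\infty$.
\end{proof}

\subsection{Irreducible marks}\label{sec_irr}
We call the model \emph{irreducible} if $h>0$ on a set of positive $\nu\otimes\nu$ measure, and there is no Borel set $A$ with $0<\nu(A)<1$ and $h\le0$ a.e.\ on $A\times A^c$. By \cite[Lemma 5.17]{BJR}, there are at most countably many disjoint classes $\Delta_j\subset\Delta$ of positive measure such that $h$ is irreducible on each $\Delta_j$ and $h\le0$ a.e.\ outside $\bigcup_j\Delta_j\times\Delta_j$. Apart from isolated vertices, $\cG$ is therefore a disjoint union of independent irreducible models.

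Set $h^*(a):=\operatorname{ess\,sup}_b h(a,b)$. In an irreducible model $h^*>0$ a.e. The next two lemmas are proved in Appendix \ref{app}.

\begin{Lemma}\label{insertion}
Let the model be irreducible and let $O\subset\R^d$ be an open box. Take infinitely many i.i.d.\ uniform points in $O$, with i.i.d.\ marks of law $\nu$. A.s.\ they span a connected graph. Any given marked point $(y,a)$ with $\dist(y,O)<h^*(a)$ is a.s.\ adjacent to one of them.
\end{Lemma}

\begin{Lemma}\label{unique}
An irreducible model has a.s.\ at most one infinite cluster.
\end{Lemma}

In an irreducible model we write $\cC$ for the infinite cluster and $\theta:=\lambda\PP_0(0\in\cC)$ for its intensity. By Lemma \ref{intervals}, $\mu>0$ implies $\theta>0$.

\section{Proof of Theorem \ref{teo1}}\label{sec_teo1}
Set $q_L(c):=-s_L^{-1}\log\PP(\cR_L\le c\,s_L)$. By \eqref{poisson}, $0\le q_L\le2\lambda\bar r$. The following propositions are proved in Sections \ref{sec_ren} and \ref{sec_rate}, respectively.

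\begin{Proposition}\label{lower}
Let the model be irreducible and let $0<c<\mu(h,\lambda)$. Let $h_n\uparrow h$ pointwise and $\lambda_n\uparrow\lambda$, constant sequences being allowed. Then there are $n$ and $c'>0$ such that, in $\cG(h_n,\lambda_n)$, we have $\PP(\cR_L\le c\,s_L)\le e^{-c's_L}$ for large $L$.
\end{Proposition}

\begin{Proposition}\label{rate}
If the model is irreducible, then $q_L$ converges pointwise on $(0,\infty)$ to a convex function.
\end{Proposition}

We first remove irreducibility from both statements. Write $\cR_L=\sum_j\cR_L^{j}$ according to the classes, with flow constants $\mu_j$ and rate functions $I_j$. By \eqref{poisson}, the classes $j>k$ contribute at most a Poisson variable of mean $\e_ks_L$, where $\e_k\to0$. The same applies to any box, so \eqref{mu} gives $\mu\le\sum_j\mu_j$. Proposition \ref{lower} now extends by a union bound over finitely many classes.

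Let $q_L^k$ be defined like $q_L$ from the first $k$ classes. By independence $q_L^k\le q_L\le q_L^k+\e_k$. So it suffices to show that $q_L^k$ converges to the convex function
\[ I^k(c):=\inf\Bigl\{\sum_{j\le k}I_j(c_j):\ c_j>0,\ \sum_{j\le k}c_j=c\Bigr\}. \]
Independence gives $\limsup_L q_L^k(c)\le I^k(c)$. Conversely, the event $\{\sum_{j\le k}\cR^j_L\le c\,s_L\}$ is covered by finitely many events $\bigcap_j\{\cR^j_L\le c_js_L\}$, where the $c_j$ are positive multiples of $\delta$ with sum at most $c+k\delta$. Thus $\liminf_Lq_L^k(c)\ge I^k(c+k\delta)$, and we let $\delta\downarrow0$.

\smallskip
\emph{Item (i).} The limit $I$ exists and is convex, hence continuous. It is positive on $(0,\mu)$ by Proposition \ref{lower}. It vanishes on $(\mu,\infty)$ by Item (ii), which was proved in Section \ref{sec_col}. By continuity it also vanishes at $\mu$ if $\mu>0$. The law of large numbers follows, the a.s.\ version by the Borel--Cantelli lemma.

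\smallskip
\emph{Item (iii).} The constant $\mu$ is non-decreasing in $h$ and $\lambda$. Proposition \ref{lower}, and Item (ii) applied to $\cG(h_n,\lambda_n)$, give
\begin{equation}\label{lsc}
\mu(h_n,\lambda_n)\uparrow\mu(h,\lambda)\qquad\text{whenever }h_n\uparrow h\text{ and }\lambda_n\uparrow\lambda .
\end{equation}
This proves left continuity and the statement on truncations.

By superadditivity, \eqref{glue} and \eqref{wall}, $\mu$ is the infimum of $m^{1-d}\,\E[\cR(D)+|Y(D)|]$ over the boxes $D=[0,H]\times[0,m]^{d-1}$. A.s.\ only finitely many vertices lie on LR crossings of $D$, since the edges of these crossings have finitely many owners. By the monotone coupling and dominated convergence, each term of the infimum is right continuous in $\lambda$. As $\mu$ is non-decreasing, it is right continuous too.

If $\mu>0$, then by \eqref{lsc} we have $\mu(h\wedge n,\lambda')>0$ for some $n$ and some $\lambda'<\lambda$. By Lemma \ref{intervals} the graph $\cG(h\wedge n,\lambda')$ percolates, so $\lambda>\ltr$.

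For the converse we use \cite[Theorem 2.4]{FH}. It concerns marked random connection models whose connection function has bounded range and is invariant under translations, coordinate permutations and sign changes. It states that if such a model percolates at an intensity $\lambda_0$, and has at most one infinite cluster at every intensity $\ge\lambda_0$, then \eqref{old} holds at every intensity $>\lambda_0$. Now let $\lambda>\ltr$. Some irreducible class of some $\cG(h\wedge n,\lambda_0)$ with $\lambda_0<\lambda$ percolates. By Lemma \ref{unique} the quoted theorem applies to this class. So \eqref{old} holds for $\cG$, and Item (ii) gives $\mu>0$. \qed

\section{Renormalization: preliminary tools}\label{sec_tools}
In Sections \ref{sec_tools}, \ref{sec_ren}, \ref{sec_cost} and \ref{sec_pp} the model is irreducible and $\mu>0$. For a coloring $u$, a scale $K$ and a test function $g$, set
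\[ \langle u,g\rangle_K:=\frac1{\theta K^d}\sum_{x\in\cC:\ u(x)=1}g(x/K). \]
The first tool says that $|u|$ dominates $\mu$ times the macroscopic total variation of $u$. It is proved in Section \ref{sec_cost}.

\begin{Proposition}\label{cost}
Let $O\subset\R^d$ be bounded and open, and let $F\in C_c^\infty(O;\R^d)$ satisfy $|F|\le1$. Then
\[ \max_u\bigl\{\mu\,\langle u,\dv F\rangle_K-K^{1-d}|u|\bigr\}\longrightarrow0\quad\text{in }L^1\text{ as }K\to\infty, \]
where $u$ ranges over the colorings of $KO$.
\end{Proposition}

The second tool joins distant points within a region of linear size. It is proved in Section \ref{sec_pp}. We write $B(p,\rho)$ for Euclidean balls.

\begin{Proposition}\label{pp}
Given $\e>0$, there is $\rho$ such that for all $p,q\in\R^d$, with probability at least $1-\e$, a path in $\cG[B(p,d|p-q|+\rho)]$ joins $B(p,\rho)$ to $B(q,\rho)$.
\end{Proposition}

The third is a standard Peierls estimate (cf.\ \cite{CC}).

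\begin{Lemma}\label{grid}
Given $k$ and $\eta>0$, there is $\e>0$ with the following property. Let the sites of $\Z^2$ be good or bad in a $k$-dependent way, each being bad with probability at most $\e$. Then, with probability at least $1-e^{-N}$, an array with $N$ rows and at most $2N$ columns contains at least $(1-\eta)N$ disjoint left-right paths of good sites.
\end{Lemma}
\begin{proof}
Otherwise, by Menger's theorem and planar duality, some self-avoiding top-bottom path, with diagonal steps allowed, has fewer than $(1-\eta)N$ good sites. It has $l\ge N$ sites, of which at least $\eta l$ are bad. The probability of this is at most $2N\sum_{l\ge N}16^l\e^{\eta l/(k+1)^2}$.
\end{proof}

\section{Renormalization scheme and proof of Proposition \ref{lower}}\label{sec_ren}
We write w.h.p.\ for ``with probability tending to one as the scale grows''. For fixed $\alpha>0$ and a cube $\Lambda$ of side $n$, w.h.p.
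\begin{equation}\label{erg}
\begin{gathered}
\bigl|\,|\cC\cap\Lambda|-\theta n^d\bigr|\le\alpha n^d,\\
\text{and no finite cluster has $\alpha n^d$ or more vertices in }\Lambda.
\end{gathered}
\end{equation}
The first claim is the ergodic theorem. The second is Markov's inequality, since the expected number of vertices of $\Lambda$ in finite clusters of size at least $\alpha n^d$ is $o(n^d)$.

\begin{Lemma}\label{giant}
Let $\eta>0$ and let $\Lambda$ be a cube of side $n$ and center $p$. W.h.p.\ one component of $\cG[B(p,d^2n)]$ contains all but $\eta n^d$ vertices of $\cC\cap\Lambda$.
\end{Lemma}
\begin{proof}
Given $\e$, take $\rho\ge\sqrt d$ as in Proposition \ref{pp}. Call a point $q$ \emph{tame} if every finite cluster meeting $B(q,\rho)$ lies in $B(q,M)$, and all vertices of $\cC\cap B(q,\rho)$ are connected in $\cG[B(q,M)]$. By Lemma \ref{unique}, this has probability at least $1-\e$ for $M$ large.

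Let $q$ be the center of a unit cube meeting $\Lambda$, with $|p-q|>M+\rho$. With probability at least $1-3\e$, both $p$ and $q$ are tame and the path of Proposition \ref{pp} exists. That path then lies in $\cC$. For large $n$, all vertices of $\cC$ in the unit cube are thus connected to $\cC\cap B(p,\rho)$ in $\cG[B(p,d^2n)]$. By Cauchy--Schwarz, the expected number of vertices of $\Lambda$ in the remaining unit cubes is at most $C\sqrt\e\,n^d+o(n^d)$. As $\e$ is arbitrary, Markov's inequality concludes the proof.
\end{proof}

\begin{Lemma}\label{robust}
Given $\eta>0$, there is $\gamma>0$ such that w.h.p.\ a cube $Q$ of side $K$ has the following property. After deleting any set $W$ of at most $\gamma K^{d-1}$ vertices, $\cG[Q]$ still has a component with at least $(\theta-\eta)K^d$ vertices.
\end{Lemma}
\begin{proof}
Fix a small $\delta<\theta/2$. Let $\beta$ be a cube of the grid $n\Z^d$ with center $p$, and set $\beta^+:=B(p,3d^2n)$. Call $\beta$ \emph{good} if:
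\begin{itemize}
\item $\cG[B(p,d^2n)]$ has a component $C(\beta)$ with at least $(\theta-\delta)n^d$ vertices in $\beta$;
\item only one component of $\cG[\beta^+]$ has $\theta n^d/2$ or more vertices in the cube of side $3n$ centered at $p$.
\end{itemize}
By Lemma \ref{giant} and \eqref{erg}, $\beta$ is good w.h.p. If $\beta$ and $\beta'$ are adjacent and good, then $C(\beta)$ and $C(\beta')$ are connected in $\cG[\beta^+]$. Fix $n$ so that Lemma \ref{grid} applies with $\delta$ in place of $\eta$.

The cubes with $\beta^+\subset Q$ contain an array $\{1,\dots,N\}^d$ with $Nn/K\to1$. W.h.p.\ each two-dimensional coordinate slice of this array has $(1-\delta)N$ disjoint good crossings in both directions. Call $\beta$ \emph{spoiled} if $\beta^+$ meets $W$. For $\gamma$ small, at most $\delta^2N^{d-1}$ cubes are spoiled. So, in each orientation, all but a fraction $\delta$ of the slices contain at most $\delta N$ spoiled cubes. In such a slice the unspoiled good crossings form a connected set with at least $(1-2\delta)N^2$ cubes.

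Pick two independent uniform cubes of the array, and pass from one to the other by changing one coordinate at a time. Consecutive cubes are uniform and share a slice. With probability at least $1-5\delta$ they both lie in the connected set of that slice. Hence some connected set of good unspoiled cubes has at least $(1-5d\delta)N^d$ elements. The corresponding sets $C(\beta)$ are connected off $W$, and contain at least $(1-5d\delta)(\theta-\delta)(Nn)^d$ vertices. Take $\delta$ small.
\end{proof}

\begin{Definition}[Phase]
Let $0<\eta<\theta/2$. Under a given coloring, a cube of side $K$ has phase $i\in\{0,1\}$ if it contains a connected set of at least $(\theta-\eta)K^d$ vertices of color $i$.
\end{Definition}

A \emph{chain} is a self-avoiding sequence of at least two cubes of a grid, in which consecutive cubes share a face orthogonal to $e_1$ or $e_2$.

\begin{Lemma}\label{tube}
Given $\e>0$, there is $\eta>0$ such that the following holds w.h.p.\ for each fixed chain $Q_1,\dots,Q_j$ of unit cubes. Every coloring of $\bigcup_iKQ_i$ for which $KQ_1$ has phase $1$ and $KQ_j$ has phase $0$ has at least $(\mu-\e)K^{d-1}$ stars.
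\end{Lemma}
\begin{proof}
Join the centers of $Q_1$ and $Q_j$ by a planar $C^1$ curve that crosses each common face orthogonally at its midpoint. In each cube it is a segment or a quarter circle of radius $1/2$. Thicken it by $(1-\delta)/2$ on both sides, along its normal in the plane and along $e_3,\dots,e_d$. The resulting tube is foliated by parallel curves, whose unit tangent field is divergence free. Extend this field by zero. At each end, multiply it by a linear ramp that goes from $0$ to $1$ over a length $1/4$. Finally mollify it.

We obtain a smooth field $F$, supported in the interior of $\bigcup Q_i$, with $|F|\le1$ and $\dv F=g_1-g_j$. Here $g_i$ is supported in $Q_i$, with $0\le g_i\le4$ and $\int g_i=(1-\delta)^{d-1}$.

By \eqref{erg}, w.h.p.\ in a cube of phase $i$ all but $2\eta K^d$ vertices of $\cC$ have color $i$. By the ergodic theorem, w.h.p.\ all the colorings in the statement therefore satisfy
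\[ \langle u,\dv F\rangle_K\ge(1-\delta)^{d-1}-16\eta/\theta-o(1). \]
Take $\delta$ and $\eta$ small and apply Proposition \ref{cost}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Choose $\e$ with $(1-\e)^2(\mu-\e)>c$. Take $\eta$ from Lemma \ref{tube}, $\gamma$ from Lemma \ref{robust}, and an integer $T\ge2$ with $(T-1)\gamma\ge\mu$. Call a cube of side $K$ \emph{good} if it has the property of Lemma \ref{robust}, and the conclusion of Lemma \ref{tube} holds for all chains of at most $T$ cubes starting from it. Goodness has probability tending to one, and depends only on the graph in the cubes of these chains. Fix $K$ so that Lemma \ref{grid} applies, with $\e$ in place of $\eta$ and with room to spare.

A.s.\ no pair of vertices has $|x-y|=h(E_x,E_y)$. So, in the monotone coupling, $\cG(h_n,\lambda_n)$ agrees with $\cG$ in a bounded region with probability tending to one. Thus Lemma \ref{grid} also applies to the good cubes of $\cG(h_n,\lambda_n)$ for some $n$. We now work in that graph.

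Let $N:=\lfloor2L/K\rfloor$. Inside $\R\times[-L,L]^{d-1}$ place $N^{d-2}$ disjoint planar arrays of cubes, parallel to $e_1$ and $e_2$, each with $N$ rows and $N+2T+1$ columns. We arrange that the first $T$ columns lie in $\{x_1\le-L\}$ and the last $T$ in $\{x_1\ge L\}$. The arrays are independent. With probability at least $1-2^{N^{d-2}}e^{-\e N^{d-1}}$, at least $(1-\e)N^{d-2}$ of them are crossed by $(1-\e)N$ or more disjoint chains of good cubes.

We claim that each such chain contains at least $(\mu-\e)K^{d-1}$ stars of any cut of $[-L,L]^d$. A good cube with no phase has more than $\gamma K^{d-1}$ stars, so the claim holds if $T-1$ cubes of the chain have no phase. Otherwise one of its first $T$ cubes has phase $1$, and one of its last $T$ cubes has phase $0$. Between them we find a cube of phase $1$ and a later cube of phase $0$, separated only by cubes with no phase. They are the ends of a chain of at most $T$ cubes, and the claim follows from goodness.

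On the above event we get $\cR_L\ge(1-\e)^2(\mu-\e)(NK)^{d-1}$, which exceeds $c\,s_L$ for large $L$.
\end{proof}

\section{Proof of Theorem \ref{teo2}, Proposition \ref{counter} and Corollaries \ref{cor1}, \ref{cor2}}\label{sec_appl}
We call \emph{Gilbert graph} of radius $\rho$ the model with $h\equiv\rho$.

\subsection{Proof of Theorem \ref{teo2}}
By monotonicity, $\max\{h(a,b),0\}$ lies between $g(a)$ and $g(b)$. If $g$ is integrable, (H) holds with $f=g$.

Suppose it is not. Fix a supercritical intensity $t$ for the Gilbert graph of radius $1$. By Theorem \ref{teo1}, in that graph $\E e^{-\cR_L}\le e^{-\gamma s_L}$ for some $\gamma>0$ and all large $L$. For $k\ge0$ let $w_k:=\nu(2^k\le g<2^{k+1})$. Two vertices with marks in this range are adjacent whenever their distance is at most $2^k$. By thinning, they contain $n_k:=\lfloor\lambda w_k2^{kd}/t\rfloor$ independent, vertex-disjoint copies of the above Gilbert graph, dilated by $2^k$. Hence, in $\cG$,
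\[ \liminf_{L\to\infty}\frac{-\log\E e^{-\cR_L}}{s_L}\ge\gamma\sum_k\frac{n_k}{2^{k(d-1)}}\ge\gamma\sum_k\Bigl(\frac{\lambda w_k2^k}t-\frac1{2^{k(d-1)}}\Bigr)=\infty . \]
Chernoff's bound concludes the proof. \qed

\subsection{Proof of Proposition \ref{counter}}
We choose recursively a rapidly increasing sequence $\rho_1<L_1<\rho_2<L_2<\cdots$. At level $k\ge1$ there are $n_k:=\lceil4^{-k}\rho_k^{d+1}/k\rceil$ marks, each of mass $w_k:=2^{-k}/n_k$. Set $h(a,a)=\rho_k$ for marks of level $k$, and $h(a,b)=0$ for $a\ne b$. Each mark carries an independent Gilbert graph. Its mean degree is of order $k2^k/\rho_k$, which we make smaller than $1/2$. Note that $n_kw_k^2\asymp k\rho_k^{-d-1}$.

Let $L=\rho_k/(4\sqrt d)$. A mark of level $k$ that appears both in $(-2L,-L)\times[-L,L]^{d-1}$ and in $(L,2L)\times[-L,L]^{d-1}$ gives a crossing with a single edge. The number of such marks is binomial, with mean of order $n_k(w_k\rho_k^d)^2\asymp k\,s_L$. So $\cR_L/s_L\to\infty$ in probability along these $L$.

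Since the mean degrees are below $1/2$, counting paths shows that the levels $\le k$ cross $[-L_k,L_k]^d$ with probability at most $1/k$, once $L_k$ is large. A crossing of level $j>k$ needs an edge in $\R\times[-L_k,L_k]^{d-1}$ that meets $\{x_1=0\}$. The expected number of these is at most $Cn_jw_j^2L_k^{2d-2}\rho_j^2\le C'jL_k^{2d-2}\rho_j^{1-d}$, which is below $2^{-j}$ once $\rho_j$ is large. Thus $\PP(\cR_{L_k}=0)\to1$. \qed

\subsection{Proof of Corollary \ref{cor1}}
The first two claims follow from Theorem \ref{teo2}. For the Boolean model with a finite $d$-th moment, Dembin and Tassion \cite{DT} proved that the critical intensity after deleting the balls of radius larger than $n$ converges to $\lambda_c(h)$. The remaining graph is contained in $\cG(h\wedge2n,\lambda)$, so $\ltr=\lambda_c(h)$. \qed

\subsection{Proof of Corollary \ref{cor2}}
Since $h_\zeta\le\zeta$, (H) holds and $\ltr=\lambda_c(h_\zeta)$. Let $\zeta>\zeta'>\zeta_c$ and $t:=\zeta/\zeta'$. Dilating $\cG(h_{\zeta'},\lambda)$ by $t$ shows that $\cG(th_{\zeta'},\lambda t^{-d})$ percolates. As $th_{\zeta'}\le h_\zeta$, we get $\lambda>\lambda_c(h_\zeta)$ and hence $\mu>0$. Conversely, if $\mu>0$, then \eqref{lsc} gives $\mu(h_{\zeta-1/n},\lambda)>0$ for some $n$. By Lemma \ref{intervals}, $\zeta>\zeta_c$. \qed

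\section{Proof of Proposition \ref{cost}}\label{sec_cost}
Let $u_K$ attain the maximum. The coloring $u\equiv0$ shows that the maximum is non-negative. Since $\E|\langle u_K,\dv F\rangle_K|\le\int|\dv F|$, it follows that
\begin{equation}\label{few}
\E|u_K|=O(K^{d-1}).
\end{equation}

\emph{Step 1: reduction to scalar test functions.} Let $\chi\in C_c^\infty(O)$ be non-negative. Take a sequence $K\to\infty$ along which the limits
\[ v:=\lim\E\langle u_K,\nabla\chi\rangle_K,\qquad\kappa:=\lim K^{1-d}\,\E\sum_{x:\ u_K(x)=*}\chi(x/K) \]
exist. We shall prove that
\begin{equation}\label{goal}
\mu|v|\le\kappa .
\end{equation}

Let us check that this suffices. Take $\psi\in C_c^\infty(O)$ with $0\le\psi\le1$ and $\psi=1$ on the support of $F$. Write it as a finite sum $\sum_k\psi_k$ of non-negative smooth functions with small supports. Then $F=\sum_k\psi_kF(y_k)+G$ for suitable points $y_k$, with $|G|\le\delta\psi$. Also $G=\sum_{j}[(\delta\psi+G_j)e_j+\delta\psi(-e_j)]$. So $F=\sum_i\chi_i\omega_i$ with constant unit vectors $\omega_i$, smooth $\chi_i\ge0$ and $\sum_i\chi_i\le1+3d\delta$. Summing \eqref{goal} over $i$ and using \eqref{few}, the expected maximum has upper limit $O(\delta)$, and $\delta$ is arbitrary.

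\smallskip
\emph{Step 2: averaging over translations.} In this step and the next, $C$ may depend on $\chi$. Let $u_{K,z}$ be the coloring of $z+KO$ obtained by applying the rule $u_K$ to the configuration seen from $z$. Let $u^-_z(x)$ and $u^+_z(x)$ be the indicators of $u_{K,z}(x)=1$ and of $u_{K,z}(x)\in\{1,*\}$, both extended by $0$ outside $z+KO$. With $\chi_z(x):=\chi((x-z)/K)$, define for each vertex $x$
\begin{gather*}
\Psi^\pm_K(x):=K^{1-d}\!\int u_z^\pm(x)\chi_z(x)\,dz,\qquad v_K(x):=K^{1-d}\!\int u_z^-(x)\nabla\chi_z(x)\,dz,\\
\sigma_K(x):=K^{-d}\!\int\bigl(u_z^+(x)-u_z^-(x)\bigr)\,dz .
\end{gather*}
These are functions of the configuration seen from $x$. The functions $v_K$, $\sigma_K$ and $\Psi_K^\pm/K$ are uniformly bounded. By the Mecke formula and \eqref{few},
\begin{equation}\label{mecke}
\begin{gathered}
\lambda\E_0[\Psi_K^+(0)-\Psi_K^-(0)]\to\kappa,\qquad\E_0\sigma_K(0)\to0,\\
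\lambda\E_0[v_K(0);\,0\in\cC]\to\theta v.
\end{gathered}
\end{equation}

Let $\{x,y\}$ be an edge. Since $u_{K,z}$ is a coloring, there is $w_z\in\{0,1\}$ with $u_z^-\le w_z\le u_z^+$ at each endpoint that lies in $z+KO$. Set $p_x:=K^{1-d}\int w_z\chi_z(x)\,dz$, and define $p_y$ likewise. Then $p_x\in[\Psi_K^-(x),\Psi_K^+(x)]$, and the same holds at $y$. Replacing $u^-_z(x)$ by $w_z$ changes $v_K(x)$ by at most $C\sigma_K(x)$. Taylor's formula therefore gives
\begin{align}
|p_y-p_x-v_K(x)\cdot(y-x)|&\le C|x-y|\bigl(\min\{1,|x-y|/K\}+\sigma_K(x)\bigr),\label{taylor}\\
|v_K(x)-v_K(y)|&\le C\bigl(|x-y|/K+\sigma_K(x)+\sigma_K(y)\bigr).\label{inv}
\end{align}

\emph{Step 3: passage to the limit.} A subsequence of $v_K(0)$ converges weakly in $L^2(\PP_0)$. By Mazur's lemma there are finite convex combinations $\bar v_n$ of the $v_K$, using only scales $K\ge n$, that converge strongly. Form the same combinations $\bar\Psi_n^\pm$ and $\bar\sigma_n$. They satisfy \eqref{mecke}, and also \eqref{taylor} and \eqref{inv} with $n$ in place of $K$.

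Along a subsequence, a.s.\ $\bar v_n(x)$ converges and $\bar\sigma_n(x)\to0$ at every vertex. By \eqref{inv} the limit of $\bar v_n$ is constant on clusters. By Lemma \ref{unique} and ergodicity, its value on $\cC$ is deterministic. By \eqref{mecke} this value is $v$.

For $x\in\cC$ define
\begin{gather*}
\delta_x:=r_x\bigl(|\bar v_n(x)-v|+C\min\{1,r_x/n\}+C\bar\sigma_n(x)\bigr),\\
J_x:=\bigl[\,v\cdot x-\bar\Psi_n^+(x)-\delta_x,\ v\cdot x-\bar\Psi_n^-(x)+\delta_x\bigr].
\end{gather*}
On finite clusters use \eqref{finite}. If $x$ owns an edge $\{x,y\}$ of $\cC$, then \eqref{taylor} shows that $v\cdot y-p_y\in J_x\cap J_y$, where $p_y$ is the corresponding convex combination. So Lemma \ref{intervals} applies for each $n$. By dominated convergence $\E_0[\delta_0;\,0\in\cC]\to0$. Hence $\limsup_n\lambda\E_0|J_0|\le\kappa$, which proves \eqref{goal}. \qed

\section{Proof of Proposition \ref{pp}}\label{sec_pp}
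Fix a small $\e>0$. Take $H$ from Lemma \ref{slab}, and $R$ with $2\lambda\tau(R)\le\e$. A \emph{cell} is a translate of $\beta_0:=[0,m)^{d-1}$ by a vector of $m\Z^{d-1}$. A point $x$ lies \emph{over} $B\subset\R^{d-1}$ if $x_\perp\in B$. By Lemma \ref{slab} and \eqref{wall}, we can choose $m$ so that
\begin{equation}\label{cell}
\E\bigl(\cR([0,H]\times\beta_0)-(\mu+\e)|\beta_0|\bigr)_+\le\e|\beta_0|,\qquad\E|Y([0,H]\times\beta_0)|\le\e|\beta_0|.
\end{equation}

\begin{Definition}[Gates, contacts and seeds]
Let $t\in\R$ and let $\beta$ be a cell.
\begin{itemize}
\item The gate $\Gamma(t,\beta)$ is the set of marked points $(y,a)$ over $\beta$ with $0<y_1-t\le R$ and $y_1-t<h^*(a)$.
\item A contact at $t$ is a marked point $(y,a)$ with $0\le t-y_1\le R$ and $t-y_1<h^*(a)$.
\item A vertex $x$ is long at $t$ if $r_x>R$ and $|x_1-t|\le r_x$.
\item A seed at $(t,\beta)$ is a connected set of vertices in $(t-1,t]\times\beta$ such that the marked points of $\Gamma(t,\beta)$ not adjacent to it have intensity measure at most $\e$.
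\end{itemize}
\end{Definition}

On average at most $\e|B|$ vertices over $B$ are long at $t$. A.s.\ $h(E_x,E_y)\le h^*(E_x)$ for all pairs of vertices. Hence, for fixed $t$, a.s.\ every edge $\{x,y\}$ with $x_1\le t<y_1$ satisfies:
\begin{equation}\label{alt}
\text{its owner is long at $t$, or $x$ is a contact at $t$ and $y$ lies in a gate at $t$.}
\end{equation}

Fix a contact at $t$ over $\beta$. By Lemma \ref{insertion} and Fubini's theorem, an infinite i.i.d.\ sample in $(t,t+1)\times\beta$ a.s.\ contains a finite seed at $(t+1,\beta)$ adjacent to this contact. So the Poisson process contains such a seed with positive probability. Call the contact \emph{useful} if this probability is at least $p_0$. We choose $p_0>0$ so small that on average at most $\e|\beta|$ vertices over $\beta$ are contacts at $t$ but not useful.

\begin{Lemma}\label{step}
Let $V\subset(-3,3)^{d-1}$ be an open cube, and let $K\in m\Z$ be large. With probability at least $1-C\e$, a path in $(0,K+1]\times(-4K,4K)^{d-1}$ joins a vertex of $\Gamma(0,\beta_0)$ to a seed at $(K+1,\beta)$, for some cell $\beta\subset KV$. The constant $C$ does not depend on $\e$ or $V$.
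\end{Lemma}
\begin{proof}
Let $D:=(0,1)\times(-3,3)^{d-1}$ and let $V'\subset V$ be an open cube. Let $U$ be the union of the components of $\cG[KD]$ that contain a useful contact at $K$ over $KV'$. Its indicator $1_U$ is a coloring of $KD$ without stars.

\smallskip
\emph{Step 1: $U$ fills most of $\cC$.} We claim that for every probability density $g\in C_c^\infty(D)$,
\begin{equation}\label{dense}
\liminf_{K\to\infty}\E\langle1_U,g\rangle_K\ge1-4\e/\mu .
\end{equation}
In $K((0,2)\times V')$, give color $1$ to $U$ and to the vertices with $x_1>K$, and color $0$ to the others. Then star the vertices that are long at $K$, and the contacts at $K$ that are not useful. By \eqref{alt} this is a coloring. On average it has at most $(2\e+o(1))|V'|K^{d-1}$ stars.

Apply Proposition \ref{cost} to $F=-\chi(x_1)\psi(x_\perp)e_1$. Here $\chi$ rises from $0$ to $1$ inside $(0,1)$ and falls back inside $(1,2)$. The function $\psi\in C_c^\infty(V')$ has values in $[0,1]$ and $\int\psi\ge|V'|/2$. We have $\dv F=(g_+-g_-)\int\psi$, with probability densities $g_-$ and $g_+$ supported in $\{0<x_1<1\}$ and $\{1<x_1<2\}$, respectively. The stars change the expected brackets by $O(1/K)$. Thus
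\[ \tfrac12\mu|V'|\bigl(1-\E\langle1_U,g_-\rangle_K\bigr)\le2\e|V'|+o(1), \]
which is \eqref{dense} for $g_-$. For any other $g$, the function $g-g_-$ has integral zero in the box $D$, so it equals $\dv G$ for some $G\in C_c^\infty(D;\R^d)$. Proposition \ref{cost}, applied to $\pm G/\|G\|_\infty$ and to $1_U$, gives $\E\langle1_U,g-g_-\rangle_K\to0$.

\smallskip
\emph{Step 2: $U$ meets most gates.} Let $V_0\subset\R^{d-1}$ be a small open cube centered at $0$. Call a cell $\beta$ \emph{active} if $U$ has a vertex in $\Gamma(0,\beta)$. Let $\bar p$ be the probability of being active, averaged over the cells meeting $KV_0$. Let $u_\beta$ be a minimal cut of $[0,H]\times\beta$ with the colors $0$ and $1$ exchanged.

We define $w$ on $K((-1,1)\times V_0)$ as follows. Over an inactive cell $w=1_U$. Over an active cell $w=u_\beta$, except that the $1$'s outside $U$ become $0$. Finally we star all sets $Y([0,H]\times\beta)$ and all vertices that are long at $0$.

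To see that $w$ is a coloring, suppose that $\{x,y\}$ is an edge with $w(x)=0$ and $w(y)=1$. Then $y\in U$. So either $x_1\le0$, or $x\in U$ lies over an active cell $\beta$ and $u_\beta(x)=0$, which forces $x_1\le H$. In both cases the edge meets the slab $\{0\le x_1\le H\}$. There are three possibilities.
\begin{itemize}
\item If $x$ and $y$ lie over different cells, the owner is in a set $Y$ and was starred.
\item If they lie over the same active cell, then $u_\beta(x)=0$ and $u_\beta(y)=1$, which is impossible.
\item If they lie over the same inactive cell, then $x_1\le0$ and $y$ is not in the gate. By \eqref{alt} the owner was starred.
\end{itemize}

By \eqref{cell}, $\E|w|\le\bigl((\mu+\e)\bar p+3\e+o(1)\bigr)|V_0|K^{d-1}$. Apply Proposition \ref{cost} to $-\chi(x_1)\psi(x_\perp)e_1$, where now $\chi$ rises inside $(-1,0)$ and falls inside $(0,1)$, and $\psi\in C_c^\infty(V_0)$ has integral at least $(1-\e)|V_0|$. The coloring $w$ has no $1$ in $\{x_1\le0\}$, and agrees with $1_U$ in $\{x_1>H\}$ apart from stars. By \eqref{dense},
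\[ \mu(1-\e)(1-4\e/\mu)\le(\mu+\e)\,\bar p+3\e+o(1). \]
So $\bar p\ge1-C\e$ for large $K$.

\smallskip
\emph{Step 3: reaching a seed.} For an open cube $V''\subset V$, let $A(V'')$ be the event that a path in $(0,K)\times(-4K,4K)^{d-1}$ joins a vertex of $\Gamma(0,\beta_0)$ to a useful contact at $K$ over $KV''$. Take $V'$ and $V_0$ so small that $V'+2V_0\subset V''$. Translating a cell that meets $KV_0$ onto $\beta_0$ maps the event that it is active into $A(V'')$. Hence $\PP(A(V''))\ge\bar p\ge1-C\e$ for large $K$, with $C$ independent of $V''$.

Choose $N$ with $(1-p_0)^{N/2}\le\e$, and $N$ cubes $V''$ whose closures are disjoint and lie in $V$. By Markov's inequality, with probability at least $1-2C\e$, at least half of the events $A(V'')$ occur. For large $K$ the corresponding contacts lie over distinct cells contained in $KV$. Given the configuration in $\{x_1\le K\}$, they are adjacent to seeds over their own cells independently, each with probability at least $p_0$.
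\end{proof}

We now iterate this step. Let $W_k\subset\R^{d-1}$ be the translate of $[0,K)^{d-1}$ by $kK$ in the first coordinate, and let $t_j:=j(K+1)$. Apply Lemma \ref{step} to the finitely many cubes of the grid of mesh $1/2$ in $(-3,3)^{d-1}$, and translate. We obtain one $K$ such that, for each cell $\beta\subset W_k$, the following event $A(j,\beta)$ has probability at least $1-C\e$. The gate $\Gamma(t_j,\beta)$ is joined to seeds at level $t_{j+1}$ over both $W_{k-1}$ and $W_{k+1}$, by paths in $\{t_j<x_1\le t_{j+1}\}$ that stay within lateral sup-distance $4K$ of $\beta$.

Consider the sites $(j,k)$ with $|k|\le j$ and $j+k$ even. The site $(0,0)$ is \emph{reached}, with cell $\beta_0$. For $j\ge1$, the site $(j,k)$ is reached if a path in $(0,t_j]\times[-(j+5)K,(j+5)K]^{d-1}$ joins $\Gamma(0,\beta_0)$ to a seed at $(t_j,\beta)$ with $\beta\subset W_k$. We then select one such seed using only the configuration in $\{x_1\le t_j\}$. A reached site is \emph{closed} if $A(j,\beta)$ fails, or if $j\ge1$ and some vertex of $\Gamma(t_j,\beta)$ is not adjacent to the selected seed. All other sites are \emph{open}. If $(j,k)$ is reached and open, then $(j+1,k\pm1)$ are reached.

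Given the configuration in $\{x_1\le t_j\}$, each site of level $j$ is closed with probability at most $C\e$, and sites at distance at least $10$ are independent. So any $n$ given sites are all closed with probability at most $(C\e)^{n/10}$.

We finish with the usual contour argument \cite{D}. Identify the sites on oriented paths from $(0,0)$ to $(2j,0)$ with $\{0,\dots,j\}^2$, with steps going north and east. If $(2j,0)$ is not reached, a self-avoiding dual path separates it from the sites accessible from the origin. This path runs from the left or top side to the bottom or right side. At least half of its $l$ steps go east or south, and each of these has a closed site on its right. So it determines at least $l/4$ closed sites. There are at most $2l\,3^l$ such paths. Hence $(2j,0)$ is reached with probability at least
\[ 1-\sum_{l\ge1}2l\,3^l(C\e)^{l/40}, \]
which tends to $1$ as $\e\to0$, uniformly in $j$.

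By isometry invariance we may take $p=0$ and $q$ on the positive first axis. Choose $j\ge1$ with $|t_{2j}-|q||\le2(K+1)$, and take $\rho$ to be a large multiple of $K+R$. \qed

\section{Proof of Proposition \ref{rate}}\label{sec_rate}
The main step compares a cube with a much wider slab. The model is irreducible, and $\mu$ may vanish.

\begin{Lemma}\label{reflect}
Let $c,\e>0$. For all large $L$ and every box $B\subset\R^{d-1}$,
\[ \liminf_{t\to\infty}\frac1{|tB|}\log\PP\bigl(\cR([-L,L]\times tB)\le(c+\e)|tB|\bigr)\ge-q_L(c)-\e . \]
\end{Lemma}
\begin{proof}
Let $A:=\{\cR_L\le c\,s_L\}$ and $\Q:=\PP(\cdot\,|A)$. On $A$ let $u$ be a minimal cut of $[-L,L]^d$. The event $A$ is decreasing, so by FKG increasing variables have no larger mean under $\Q$ than under $\PP$. Fix a small $\delta>0$. The constants $C$ below do not depend on $\delta$ or on the scales $R,M,M'$.

\smallskip
\emph{Step 1: blocks.} A \emph{block} is a cube $\beta$ of the grid $M\Z^d$, and $\beta^+$ is its $M'$-neighborhood. A component of $\cG[\beta^+]$ is \emph{small} if it is contained in $\beta$. Among the others, the \emph{main} component is one with the most vertices in $\beta$. The vertices of $\beta$ in neither a small nor the main component are \emph{exceptional}. Let $\exc(\beta)$ be their number.

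By Lemma \ref{unique}, $\limsup_{M'\to\infty}\E\exc(\beta)$ is at most the expected number of vertices of $\beta$ in finite clusters that leave $\beta$. This is $o(M^d)$. We can therefore choose, in this order, $R\ge1$, $M\ge20R$ and $M'\ge2dM$ with
\begin{equation}\label{scales}
\tau(R)+R^2/M\le\delta,\qquad R\,M^{-d}\,\E\exc(\beta)\le\delta^2 .
\end{equation}

A block is \emph{inner} if $\beta^+\subset[-L,L]^d$, and \emph{spoiled} if moreover $\beta^+$ contains a star of $u$. Let $\Sigma$ be the sum of $\exc(\beta)$ over the inner blocks. Split these into $k=k(M,M')$ families with independent terms. By the inequalities of Jensen and H\"older, for $s>0$,
\[ s\,\E_\Q\Sigma\le\log\E e^{s\Sigma}-\log\PP(A)\le\frac{(2L/M)^d}k\log\E e^{ks\exc(\beta)}+2\lambda\bar r s_L . \]
Letting $L\to\infty$ and then $s\downarrow0$, we get $\E_\Q\Sigma\le C\delta^2L^d/R$ for large $L$. There are $O(L^{d-1})$ spoiled blocks. By Cauchy--Schwarz and FKG, they contain $O(L^{d-1/2})$ vertices in $\Q$-mean.

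\smallskip
\emph{Step 2: coarse boundary values.} Consider the integers $\ell\in[(1-2\delta)L,(1-\delta)L]$ at distance more than $2R$ from $M\Z$. For large $L$ there are at least $\delta L/2$ of them. Set $B_\ell:=[-\ell,\ell]^{d-1}$, and call \emph{shell} the set of $x\in\R\times B_\ell$ with $\dist(x_\perp,\partial B_\ell)\le R$.

A \emph{pattern} $\pi$ gives a value in $\{0,1\}$ to each block meeting the shell. On non-inner blocks we require $\pi=1$ if the block meets $\{x_1<-L\}$, and $\pi=0$ otherwise. There are at most $2^{C(L/M)^{d-1}}\le e^{C\delta s_L}$ patterns. Let $A(\ell,\pi)$ be the event that $[-L,L]\times B_\ell$ has a cut with at most $(c+C_0\delta)s_L$ stars, in which each unstarred vertex of the shell has the value of its block. This event is decreasing and depends only on the strip $\R\times B_\ell$. We claim that, for a suitable constant $C_0$ and large $L$, some pair $(\ell,\pi)$ satisfies
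\begin{equation}\label{pattern}
\PP(A(\ell,\pi))\ge\PP(A)\,e^{-C\delta s_L}.
\end{equation}

Work on $A$. For an unspoiled inner block, let $\pi$ be the color of its main component, if there is one. On the other inner blocks set $\pi=0$. Restrict $u$ to $\R\times B_\ell$ and modify it in three stages:
\begin{itemize}
\item[(a)] star the vertices of the shell with $|x_1|\le L$ that are exceptional, or lie in a spoiled or non-inner block;
\item[(b)] star the vertices with $r_x>M'$ that lie within distance $2r_x$ of $[-L,L]\times\partial B_\ell$;
\item[(c)] in each inner block meeting the shell, give the value of the block to the unstarred vertices of its small components.
\end{itemize}
An edge leaving one of the components in (c) is longer than $M'$, so its owner was starred in (b). Thus we obtain a cut, and it agrees with $\pi$ on the shell.

Choose $\ell$ uniformly at random. A vertex lies in the shell for at most $R+1$ values of $\ell$. Non-inner blocks meet the part $\{|x_1|\le L\}$ of the shell in a volume $O(L^{d-2})$. By Step 1, stage (a) therefore adds at most $C\delta s_L$ stars in $\Q$-mean. By FKG, stage (b) adds at most
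\[ CL^{d-2}\,\E[(L+r)\min\{L,r\};\,r>M']\le C\tau(M')s_L\le C\delta s_L \]
stars in $\Q$-mean. By Markov's inequality, for some $\ell$ the union of the events $A(\ell,\pi)$ has $\Q$-probability at least $1/2$. This gives \eqref{pattern}.

\smallskip
\emph{Step 3: reflections.} Tile $\R^{d-1}$ by reflecting $B_\ell$ repeatedly in its faces. Let $\phi:\R^d\to\R\times B_\ell$ be the corresponding folding map, which is $1$-Lipschitz. The box $tB$ is covered by $n=(1+o(1))|tB|/|B_\ell|$ tiles. Suppose that the reflected copy of $A(\ell,\pi)$ occurs over each of them, and juxtapose the cuts.

An edge joining a $0$ to a $1$ must change strip and meet the slab $\{|x_1|\le L\}$. If it is longer than $R$, its owner has reach greater than $R$ and lies in the set $Y$ of its strip. Otherwise $\phi$ maps its endpoints into the shell and into different blocks. Each endpoint $x$ then has $|x_1|\le L+R$, and $\phi(x)$ lies in the shell within distance $R$ of the boundary of a block.

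Since $\dist(\ell,M\Z)>2R$, the marked points of these two kinds have intensity measure at most $Cn\,s_L(\tau(R)+R^2/M)\le C\delta n\,s_L$. The event that there is no such vertex is decreasing. On this event the juxtaposition is a cut. By FKG, independence of the strips and \eqref{pattern},
\[ \PP\bigl(\cR([-L,L]\times tB)\le(c+C_0\delta)\,n\,s_L\bigr)\ge\exp\bigl\{-(q_L(c)+C\delta)\,n\,s_L\bigr\}. \]
Finally $n\,s_L\le(1+o(1))(1-2\delta)^{1-d}|tB|$ and $q_L\le2\lambda\bar r$. Take $\delta$ small.
\end{proof}

Let $\underline I$ and $\overline I$ be the lower and upper limits of $q_L$. Both are non-increasing. Fix $c_1,c_2,\e>0$ and $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=1$. Split $[-1,1]^{d-1}$ into two boxes $B_1,B_2$ with volume fractions $\alpha_1,\alpha_2$. Choose large $L_i$ with $q_{L_i}(c_i)\le\underline I(c_i)+\e$, and set $S:=[-L_1,L_1]\cup[-L_2,L_2]$. For large $t$, \eqref{glue} gives
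\[ \cR_t\le\sum_{i=1,2}\bigl(\cR([-L_i,L_i]\times tB_i)+|Y(S\times tB_i)|\bigr). \]
By \eqref{wall}, both sets $Y$ are empty with probability $e^{-o(t^{d-1})}$. Lemma \ref{reflect} and FKG yield
\[ \overline I(\alpha_1c_1+\alpha_2c_2+\e)\le\alpha_1\underline I(c_1)+\alpha_2\underline I(c_2)+2\e . \]
Set $I(c):=\overline I(c+)$. Letting $\e\downarrow0$, and using $\underline I\le\overline I$ at points decreasing to $c_1$ and $c_2$, we see that $I$ is convex. Hence it is continuous. Taking $c_1=c_2$ gives $I(c)\le\underline I(c)\le\overline I(c)\le I(c-\e)$. Therefore $q_L\to I$. \qed

\appendix
\section{Proof of Lemmas \ref{insertion} and \ref{unique}}\label{app}

\subsection{Proof of Lemma \ref{insertion}}
The second claim holds because the neighbors of $(y,a)$ have positive measure in $O\times\Delta$. For the first we use \cite[Theorems 1.16 and 1.19]{J}. They state that an infinite i.i.d.\ sample from a symmetric kernel is a.s.\ connected, unless the kernel vanishes a.e., or vanishes a.e.\ between some set of non-trivial measure and its complement.

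Our kernel does not vanish a.e. Suppose it vanishes a.e.\ between $A\subset O\times\Delta$ and its complement. For a.e.\ $(a,b)$ with $h(a,b)>0$, we then have $1_A(x,a)=1_A(y,b)$ for a.e.\ $x,y\in O$ with $|x-y|<h(a,b)$. As $O$ is connected, $1_A(\cdot,a)$ and $1_A(\cdot,b)$ are a.e.\ equal to one and the same constant. So $1_A$ depends only on the mark, and by irreducibility it is a.e.\ constant. \qed

\subsection{Proof of Lemma \ref{unique}}
For finite mean degree see \cite{CL}. To allow infinite degrees we follow \cite{BK,GKN}. The number of infinite clusters is a.s.\ constant, and we suppose it is at least two. Adding a fixed number of i.i.d.\ marked points to a box $O$ gives a law absolutely continuous with respect to $\PP$. By Lemma \ref{insertion}, for $O$ large and a suitable number of points, with positive probability the added points form a connected set adjacent to two infinite clusters. If there are infinitely many infinite clusters, the same holds with three.

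If the number of infinite clusters is finite, this insertion lowers it, which is a contradiction. Suppose it is infinite. Then with probability $p>0$ the box $O$ contains a connected set $T$ of vertices whose removal leaves three infinite components adjacent to $T$. Given $k$, choose $\rho$ so that, with probability at least $p/2$, each of the three also contains a connected set of $k$ vertices that is adjacent to $T$ and lies within distance $\rho$ of $O$.

Pack a cube of side $n$ with disjoint translates of $O$, and let $N$ count those where this event occurs. Consider the finite graph induced on the $\rho$-neighborhood of the cube, and root each of its components. Each of the $N$ sets $T$ cuts off from the root two components with at least $k$ vertices each. These $2N$ sets are pairwise nested or disjoint, and each non-minimal one contains both sets of some other $T$. So at least $N$ of them are minimal, and hence disjoint. Taking expectations and letting $n\to\infty$ gives $kp/(2|O|)\le\lambda$. This is false for large $k$. \qed

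\end{document}
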